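# A short proof of the central limit theorem for the Dette–Preuß–Sen long-memory test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette, Preuß and Sen test for long memory in a locally stationary Gaussian series by averaging blockwise Whittle estimates from FARIMA$(k,d,0)$ models of growing order. We give a short, self-contained proof of their central limit theorem and of the accompanying consistency theorems, under weaker rate conditions. A deterministic lemma controls the estimator by a single norm of the whitened periodogram, and integration by parts bounds that norm. No chaining, covering numbers or higher cumulants are needed. We also make three corrections to the original statements and show by examples that they are necessary.

## 1. Setting and results

Write $z=e^{i\lambda}$, $\int F=\frac1{2\pi}\int_{-\pi}^{\pi}F\,d\lambda$, $\|F\|_2^2=\int|F|^2$, $\widehat F(h)=\int Fz^{-h}$ and $\langle h\rangle=1+|h|$. For matrices, $\|\cdot\|$ is the spectral norm and $\|\cdot\|_F$ the Frobenius norm. The sample size $T$ is large, and the constants $c,C>0$ do not depend on $T$ or on the rescaled time $u$.

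### 1.1 The model and the estimator

We observe
$$X_t=\mu(t/T)+Y_t,\qquad Y_t=\sum_{l\ge0}\psi_{t,T,l}Z_{t-l},\qquad 1\le t\le T,$$
where the $Z_t$ are independent standard normal variables. Let $\hat\mu$ be any estimator of $\mu$, and put
$$e_t=\mu(t/T)-\hat\mu(t/T),\qquad m=\max_t|e_t|,\qquad m'=\max_t|e_t-e_{t-1}|.$$

The order $k\ge1$ and the even window length $N$ depend on $T$. For $\theta=(d,a_1,\dots,a_k)$ put
$$A_\theta=1+\sum_{j=1}^ka_jz^j,\qquad p_\theta=|1-z|^{2d}|A_\theta|^2 .$$
The window at $u$ is $I_u=\{t:\lfloor uT\rfloor-N/2<t\le\lfloor uT\rfloor+N/2\}$. It is *full* if it lies in $\{1,\dots,T\}$. For a sequence $x$, let $\tilde x=N^{-1/2}\sum_{t\in I_u}x_tz^t$, omitting any $t\notin\{1,\dots,T\}$.

The local Whittle estimator $\hat\theta(u)=(\hat d(u),\hat a(u))$ minimises
$$\int\big(|\tilde Y+\tilde e|^2p_\theta-\log p_\theta\big)$$
over a compact set $\Theta_{\lfloor uT\rfloor/T}\subset[-\frac14,\frac12]\times\mathbb R^k$. With $T=NM$ and $u_j=(j-\frac12)/M$, the test statistic is
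$$\hat F_T=\frac1M\sum_{j=1}^M\hat d(u_j).$$

Let $d_0\ge0$ be a Lipschitz function on $[0,1]$ with $D=\max d_0<\frac12$. Fix $0<\varepsilon<\frac16$. We assume the following throughout.

**(A1)** There are $\psi_l\in C^2[0,1]$ such that
$$T|\psi_{t,T,l}-\psi_l(t/T)|+|\psi_l|+|\psi_l'|+|\psi_l''|\le C\beta_l,\qquad \beta_l=\langle l\rangle^{D-1}\log^2(l+2).$$

**(A2)** We have
$$\sigma_u:=\Big|\sum_l\psi_l(u)z^l\Big|=|1-z|^{-d_0(u)}|A_u|^{-1},$$
where $A_u=1+\sum_{j\ge1}a_j(u)z^j$ has no zeros in the unit disc and $|A_u|^{-2}$ is $C^1$ in $(u,\lambda)$.

**(A3)** The set $\Theta_u$ contains $\theta_0(u)=(d_0(u),a_1(u),\dots,a_k(u))$. For $\theta\in\Theta_u$, the function $\log|A_\theta|$ and its $\lambda$-derivative are bounded by $C$ in absolute value. The matrix $\Gamma_u=\frac12\int\nabla\log p_\theta\,(\nabla\log p_\theta)^\top$, evaluated at $\theta_0(u)$, satisfies $\|\Gamma_u^{-1}\|\le Ck$.

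**(A4)** $\tau:=\sup_u\sum_{j>k}|a_j(u)|=O(N^{\varepsilon-1})$ and $k^4\log^2T=o(N^{\varepsilon/2})$.

Put $W(u)=(\Gamma_u^{-1})_{11}$ and $W_T=\int_0^1W(u)\,du$.

### 1.2 The theorems

**Theorem 1 (central limit theorem).** Suppose that $d_0\equiv0$ and
$$\frac{k^{5/2}\sqrt T}{N^{1-\varepsilon}}\to0,\quad \frac{N^2}{T^{3/2}}\to0,\quad m=O_p(N^{-1/2+\varepsilon/2}),\quad m'=O_p(N^{-1/2-2\varepsilon}T^{-1/2}).\tag{1}$$
Suppose also that

* **(S1)** with probability tending to one, every $\hat\theta(u_j)$ solves its score equation;
* **(S2)** $\sqrt{TW_T}\,m^2\log N\to0$ in probability.

Then
$$\sqrt{T/W_T}\;\hat F_T\Rightarrow\mathcal N(0,1).$$
Condition (S1) holds if each $\Theta_{u_j}$ contains the ball of radius $N^{-2/5}$ about $\theta_0(u_j)$. Without (S2), the limit holds for $\hat F_T-b_T$, with the bias $b_T$ defined in (16).

**Theorem 2 (consistency, for any $D<\frac12$).** Suppose that $N^{5/2}/T^2\to0$ and $N^\varepsilon k^3m=o_p(1)$. Then
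$$\sup_{u:\ I_u\text{ full}}|\hat\theta(u)-\theta_0(u)|=O_p\big(N^{\varepsilon/2}(N^{-1/2}+m)\big).$$
In particular, $\hat F_T\to\int_0^1d_0(u)\,du$ in probability. If no admissible $A_\theta$ vanishes in the disc, the bound holds for all $u\in[0,1]$ after adding $N/T$ to $N^{-1/2}+m$.

### 1.3 Previous results and what is new

These results are due to Dette, Preuß and Sen [9], whose arXiv version we follow. Theorem 1 is their main theorem, Theorem 4.5. Theorem 2 covers their Theorems 4.3 and 4.6.

Conditions (A1)–(A4) follow from their Assumptions 2.1, 4.1 and 4.2 and the rate condition common to the three theorems. That $A_u$ has no zeros is their convention: see (2.9) of [9] and the formula after it.

Our rate conditions are weaker. In (1), they require $k^6$ in place of $k^{5/2}$, and $k^2N^2/T^{3/2}\to0$. For consistency they also require $\varepsilon<\frac14-\frac D2$, and their bound has $k^{3/2}N^\varepsilon$ in place of $N^{\varepsilon/2}$.

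Three provisos above are absent from the printed statements. Section 6 shows that the conclusions fail without them.

1. The original proof uses (S1), inferring it from consistency (§7.2 of [9]). That inference needs a margin, because the parameter set changes with $T$.
2. The original proof bounds $N^\varepsilon m^2$ by $O_p(N^{\varepsilon-1})$ (§7.3.1 of [9]), which is stronger than (S2). Under the printed rates, (S2) is automatic once $k\ge(\log N)^{2/11}$. This includes the choice $k\asymp\log T$ of their Remark 4.7.
3. The printed uniform rate fails for truncated windows, which $\hat F_T$ never uses.

The only earlier proof I know is that of [9]. It computes the variance through six multi-index estimates (Lemma 8.3 there) and bounds cumulants of every order by adapting [13]. It obtains uniformity by chaining over function classes of growing dimension, and adapts [6] for consistency and mean correction. Related work treats fixed-dimensional models [12], stationary sieves [5], a stationary one-parameter model [4], or different test statistics [1].

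The contribution here is a proof that needs none of this machinery. Its main new ingredient is the deterministic Lemma 2. The only non-elementary input is Gaussian hypercontractivity in degree two. The proof of Theorem 1 is complete at the end of Section 4.

Several ideas are borrowed. Bardet, Doukhan and León [2] control periodograms in a dual norm, and Dahlhaus and Polonik [7] use index functions of bounded variation. The cumulative periodogram and its comparison with that of white noise go back to Bartlett [3]; see [8, 10] for long memory. No result from these works is used.

## 2. One norm for the periodogram

### Elementary facts

Put $\eta=\varepsilon/200$. By (A4), $k\le N^{\varepsilon/8}\le N^{1/48}$.

We have $|A_u-A_{\theta_0(u)}|\le\tau\to0$ on the closed disc. By (A2), (A3) and the maximum principle, both functions have modulus between $c$ and $C$ there. Writing $\sigma=\sigma_u$ and $p=p_{\theta_0(u)}$, we get
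$$\sigma\ge c,\qquad p\le C,\qquad\sigma^2p=1+O(\tau).$$

If $H$ lies in the Hardy space $H^2$ and $H(0)=1$, then
$$\|H-1\|_2^2=\int|H|^2-1.\tag{2}$$
Taking $H=A_u/A_{u'}$ and using (A2) gives
$$\|A_u-A_{u'}\|_2\le C|u-u'|^{1/2}.\tag{3}$$

From now on $uT$ is an integer. For $t$ in a full window put $\alpha_t=t/T-u$. Then
$$\psi_{t,T,l}=\psi_l(u)+\alpha_t\psi_l'(u)+O\Big(\Big(\frac{N^2}{T^2}+\frac1T\Big)\beta_l\Big),\qquad \Big|\sum_{t:\ t,\,t+h\in I_u}\alpha_t\Big|\le\frac{\langle h\rangle N}{T}.\tag{4}$$
The second bound holds because each $|\alpha_t|$, and also $|\sum_{I_u}\alpha_t|$, is at most $N/(2T)$.

For real even $w$, let $\mathsf T(w)=(\widehat w(t-t'))_{t,t'\in I_u}$. Then $\int w\,\overline{\tilde x}\,\tilde y=N^{-1}x^\top\mathsf T(w)y$ and $\|\mathsf T(w)\|\le\sup|w|$.

### The norm

For even $\phi$ that is locally Lipschitz on $(0,\pi]$, and for even bounded $F$, define
$$\|\phi\|_*=\operatorname*{ess\,sup}_{0<\lambda\le\pi}\lambda^\eta\big(|\phi|+\lambda|\phi'|\big),\qquad [F]=\sup_{\|\phi\|_*\le1}\Big|\int F\phi\Big|\ \le\int|F||\lambda|^{-\eta}.$$
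Splitting at $|\lambda|=1/\langle h\rangle$ and integrating by parts gives
$$|\widehat\phi(h)|\le C\|\phi\|_*\langle h\rangle^{\eta-1}.\tag{5}$$
Likewise, $|\widehat\phi(h)|\le C/\langle h\rangle$ if $|\phi|$ and the total variation of $\phi$ are bounded.

For each window put
$$J=|\tilde Y+\tilde e|^2p,\qquad J^0=|\tilde Y|^2/\sigma^2,\qquad \xi=[J-1],\qquad\xi^0=[J^0-1].$$
Then
$$J=J^0+|\tilde e|^2p+R,\qquad R=2p\operatorname{Re}(\tilde Y\,\overline{\tilde e})+O(\tau)J^0.\tag{6}$$
We also have
$$\int J^0|\lambda|^{-\eta}\le C(1+\xi^0),\quad\int|\tilde e|^2|\lambda|^{-\eta}\le CN^\eta m^2,\quad\int|\tilde e|^2\big|\log|1-z|\big|\le Cm^2\log N.\tag{7}$$
The first bound follows from $\||\lambda|^{-\eta}\|_*\le2$. For the others, split at $|\lambda|=1/N$ and use $|\tilde e|^2\le Nm^2$ and $\int|\tilde e|^2\le m^2$.

### A maximal inequality

Let $Q$ be a polynomial of degree at most two in jointly Gaussian variables. Hypercontractivity [11, Theorem 5.10] states that $\|Q\|_{L^q}\le(q-1)\|Q\|_{L^2}$ for $q\ge2$. The case $q=4$ and Hölder's inequality give $\|Q\|_{L^2}\le C\,\mathbb E|Q|$.

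Suppose that each of at most $T+1$ variables $\zeta_i$ is an integral of such $|Q|$ against a positive measure. Minkowski's inequality gives $\|\zeta_i\|_{L^q}\le Cq\,\mathbb E\zeta_i$. With $q=\log T$ we obtain
$$\mathbb E\max_i\zeta_i\le(T+1)^{1/q}\max_i\|\zeta_i\|_{L^q}\le C\log T\,\max_i\mathbb E\zeta_i.\tag{8}$$

**Lemma 1.** Let $\Delta(x)=\int(J^0-1)1_{|\lambda|\le x}$ and $r\ge N^{-1/2}$. If $\mathbb E|\Delta(x)|\le Cr$ for all $x\in[0,\pi]$ and all windows in a family, then over that family
$$\max\xi^0=O_p(rN^{2\eta}\log T).$$

*Proof.* Integration by parts gives $\int(J^0-1)\phi=\Delta(\pi)\phi(\pi)-\int_0^\pi\Delta\phi'\,dx$. Hence
$$\xi^0\le|\Delta(\pi)|+\int_0^\pi|\Delta(x)|\,x^{-1-\eta}\,dx .$$
Since $\mathbb EJ^0\le CN$, we have $\mathbb E|\Delta(x)|\le C\min(r,Nx)$. The right side therefore has mean at most $Cr(N/r)^\eta\le CrN^{2\eta}$. Apply (8). ∎

## 3. The deterministic lemma

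Fix $u$ and put $\ell_\theta=\log(p_\theta/p)$. Up to an additive constant, the Whittle objective is
$$L(\theta)=\int(Je^{\ell_\theta}-\ell_\theta).$$
The entries of $\nabla\ell_{\theta_0}$ are $2\log|1-z|$ and $2\operatorname{Re}(z^j/A_{\theta_0})$ for $1\le j\le k$. Define the influence function
$$s=-\tfrac12\big(\Gamma^{-1}\nabla\ell_{\theta_0}\big)_1 .$$
The first row of $\Gamma^{-1}$ has $\ell^1$-norm at most $Ck^{3/2}$. Hence
$$\|s\|_*\le Ck^{5/2},\qquad s=-W(u)\log|1-z|+O(k^{3/2}),\qquad2\int s^2=W(u)\ge\frac1{\Gamma_{11}}=\frac6{\pi^2}.\tag{9}$$

**Lemma 2.** There is $c_0>0$ such that, whenever $k^{10}\xi\le c_0$, the error $v=\hat\theta-\theta_0$ satisfies
$$|v|\le Ck^{5/2}\xi,\qquad\Big|\nabla L(\hat\theta)-2\Gamma v-\int(J-1)\nabla\ell_{\theta_0}\Big|\le Ck^{13/2}\xi^2.\tag{10}$$
If also $\nabla L(\hat\theta)=0$, then
$$\hat d-d_0=\int(J-1)s+O(k^{15/2}\xi^2).\tag{11}$$

*Proof.* We take $c_0\le1$ small. The constants below do not depend on it.

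**Step 1: the memory parameter.** Let $\ell=\ell_{\hat\theta}$ and $\delta=\hat d-d_0$. By (A3), $\ell-2\delta\log|1-z|$ is bounded and has bounded derivative. Thus $\|\ell\|_*\le C$, and $|\ell'-2\delta/\lambda|\le C_1$ on $(0,\pi]$ for a constant $C_1\ge1$.

The inequality $L(\hat\theta)\le L(\theta_0)$ rearranges to
$$\int J(e^\ell-1-\ell)\le-\int(J-1)\ell\le C\xi.\tag{12}$$
The function $\rho(y)=\min(y^2,|y|)$ is Lipschitz and is at most $3(e^y-1-y)$. Since $J\ge0$ and $\|\rho(\ell)\|_*\le C$,
$$\int\rho(\ell)\le\int J\rho(\ell)+C\xi\le C\xi .$$
On the interval $(0,|\delta|/C_1]$, the function $\ell$ is monotone with $|\ell'|\ge C_1$. So $|\ell|\ge|\delta|/4$ on at least half of this interval. Therefore $|\delta|^3\le C\xi$.

**Step 2: the other parameters.** For small $c_0$ we now have $|\delta|\le\eta/4$, so $\|e^\ell\|_*\le C$. We may therefore replace $J$ by $1$ on the left of (12), at a cost of $C\xi$.

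Apply (2) to $H=(1-z)^\delta A_{\hat\theta}/A_{\theta_0}$, for which $|H|^2=e^\ell$. With $y=\|H-1\|_2^2=\int e^\ell-1$, Jensen's inequality gives
$$y-\log(1+y)\le\int(e^\ell-1-\ell)\le C\xi .$$
Hence $y\le C\xi^{1/2}$. By Parseval's identity,
$$|v|\le|\delta|+\|A_{\hat\theta}-A_{\theta_0}\|_2\le|\delta|+C\|1-(1-z)^\delta\|_2+C\|H-1\|_2\le C\xi^{1/4}.$$

**Step 3: Taylor expansion.** Let $\theta$ lie on the segment from $\theta_0$ to $\hat\theta$. Then $|A_\theta-A_{\theta_0}|\le\sqrt k\,|v|$ is small, so $c\le|A_\theta|\le C$. Write
$$L(\theta)=K(\theta)+\int(J-1)e^{\ell_\theta},\qquad K(\theta)=\int(e^{\ell_\theta}-\ell_\theta).$$
Since $\ell_{\theta_0}=0$, we have $\nabla K(\theta_0)=0$ and $\nabla^2K(\theta_0)=2\Gamma$. Every third partial derivative of $K$ is bounded by $C$ on the segment.

Every first or second partial derivative of $e^{\ell_\theta}$ has the form
$$(\log|1-z|)^i\,|1-z|^{2(d-d_0)}\,P/|A_{\theta_0}|^2,\qquad 0\le i\le2,$$
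where $P$ is a trigonometric polynomial of degree at most $k$ with $|P|\le C$. Bernstein's inequality gives $|P'|\le Ck$, so these derivatives have $\|\cdot\|_*\le Ck$. Consequently $\nabla L(\theta_0)=\int(J-1)\nabla\ell_{\theta_0}$ has length at most $Ck^{3/2}\xi$, and
$$\|\nabla^2L(\theta)-2\Gamma\|\le\omega:=C(k^2\xi+k^{3/2}|v|).$$

By Step 2, $\omega\le Cc_0^{1/4}/k$. For small $c_0$, the least eigenvalue of $\nabla^2L$ on the segment is thus at least $c/k$. Hence
$$0\ge L(\hat\theta)-L(\theta_0)\ge-Ck^{3/2}\xi|v|+c|v|^2/k .$$
This gives $|v|\le Ck^{5/2}\xi$, and then $\omega\le Ck^4\xi$. The second expression in (10) is at most $\omega|v|$, which proves (10). Multiplying by $(2\Gamma)^{-1}$ gives (11). ∎

## 4. Proof of Theorem 1

A subscript $j$ refers to the block $I_{u_j}$. By (1), $N^{4/3}\le T\le N^2$. We repeatedly use
$$\sum_h\min(\langle h\rangle,N)\langle h\rangle^{2\eta-2}\le CN^{2\eta}.\tag{13}$$

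Put $\bar W=M^{-1}\sum_jW(u_j)\ge c$. By (3), the entries of $\Gamma_u-\Gamma_{u'}$ are $O(|u-u'|^{1/2})$. Hence $|W(u)-W(u')|\le Ck^3|u-u'|^{1/2}$ and $|\bar W-W_T|\le Ck^3M^{-1/2}\to0$. We may therefore normalise by $\bar W$.

### Step 1: covariances

Let $\Sigma$ be the covariance matrix of $(Y_1,\dots,Y_T)$, with diagonal blocks $\Sigma_j$. Let $\Sigma^0=\bigoplus_j\mathsf T(\sigma_j^2)$.

Since $D=0$, we have $\sum_l\beta_l\beta_{l+|h|}\le C\langle h\rangle^{\eta-1}$. Thus $|\Sigma_{t,t+h}|\le C\langle h\rangle^{\eta-1}$. Within a block, (4) bounds the entries of $\Sigma-\Sigma^0$ by $C(N/T)\langle h\rangle^{\eta-1}$. At most $M\min(|h|,N)$ pairs $(t,t+h)$ lie in different blocks. Row sums and (13) now give
$$\|\Sigma_j\|\le CN^\eta,\quad\|\Sigma\|\le CT^\eta,\quad\|\Sigma-\Sigma^0\|_F^2\le C\Big(\frac{N^2}T+MN^{2\eta}\Big)\le CTN^{-2/3}.\tag{14}$$

Next insert the expansion (4) into both factors of $\Sigma_{t,t+h}$ and sum over a block. The zeroth-order term $\widehat{\sigma_j^2}(h)$ occurs $(N-|h|)_+$ times. The first-order terms are handled by the second bound in (4). The result is
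$$\Big|\frac1N\sum_{t:\ t,\,t+h\in I_{u_j}}\Sigma_{t,t+h}-\widehat{\sigma_j^2}(h)\Big|\le C\langle h\rangle^{\eta-1}\Big(\frac{\min(\langle h\rangle,N)}N+\frac{N^2}{T^2}\Big).$$
If $|\widehat w(h)|\le a\langle h\rangle^{\eta-1}$, then Parseval's identity, (13) and Cauchy–Schwarz give
$$\Big|\mathbb E\int(|\tilde Y_j|^2-\sigma_j^2)w\Big|\le C\Big(aN^{2\eta-1}+\|w\|_2\frac{N^2}{T^2}\Big).\tag{15}$$

Take $w=1_{|\lambda|\le x}/\sigma_j^2$. Then (15) gives $|\mathbb E\Delta_j(x)|\le CN^{-1/2}$, and
$$\operatorname{Var}\Delta_j(x)=2N^{-2}\operatorname{tr}\big((\mathsf T(w)\Sigma_j)^2\big)\le CN^{2\eta-1}.$$
Lemma 1 yields $\max_j\xi_j^0=O_p(N^{4\eta-1/2})$.

### Step 2: linearisation

Summation by parts gives
$$|\tilde e_j|\le CN^{-1/2}(m+Nm')\min(N,|\lambda|^{-1}).$$
By (1), $N^{-1/2}(m+Nm')=O_p(N^{-\varepsilon/2}T^{-1/2})$. Since $\mathbb E|\tilde Y_j|^2\le\|\Sigma_j\|\le CN^\eta$, inequality (8) gives
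$$\max_j\int|\tilde Y_j|\min(N,|\lambda|^{-1})|\lambda|^{-\eta}=O_p(N^{2\eta}).$$
By (6) and (7), therefore,
$$\max_j[R_j]=O_p(N^{2\eta-\varepsilon/2}T^{-1/2}+\tau)=o_p(k^{-5/2}T^{-1/2}),\qquad\max_j\xi_j=O_p(N^{4\eta-1/2}).$$

So, with probability tending to one, Lemma 2 applies to all blocks. It gives $\max_j|\hat\theta(u_j)-\theta_0(u_j)|=o_p(N^{-2/5})$, which proves the sufficient condition for (S1).

Under (S1), average (11) over the blocks. The remainder is $O_p(k^{15/2}N^{8\eta-1})=O_p(N^{\varepsilon-1})=o_p(T^{-1/2})$. Also $\max_j|\int R_js_j|=o_p(T^{-1/2})$ by (9). Hence
$$\hat F_T=G+b_T+o_p(T^{-1/2}),\qquad G=\frac1M\sum_j\int(J_j^0-1)s_j,\quad b_T=\frac1M\sum_j\int|\tilde e_j|^2p_js_j.\tag{16}$$
By (7) and (9), $|b_T|\le Cm^2(\bar W\log N+k^{3/2})$. This is $o_p(\sqrt{\bar W/T})$ under (1) and (S2). It remains to prove the central limit theorem for $G$.

### Step 3: one Gaussian quadratic form

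Put $w_j=s_j/\sigma_j^2$. By (5) and (9), the Fourier coefficients of $s_j$ and $w_j$ are $O(k^{5/2}\langle h\rangle^{\eta-1})$, and $\|w_j\|_2^2\le CW(u_j)$. So (15) gives
$$\sqrt{T/\bar W}\,|\mathbb EG|\le C\big(k^{5/2}\sqrt TN^{2\eta-1}+N^2/T^{3/2}\big)\to0.$$

Let $B=\bigoplus_j\mathsf T(w_j)$ and $S=\bigoplus_j\mathsf T(s_j)$. Then $TG$ differs from $Y^\top BY$ by a constant, and row sums give $\|B\|\le Ck^{5/2}N^\eta$.

The $(t,t')$ entry of $\mathsf T(s_j)-\mathsf T(w_j)\mathsf T(\sigma_j^2)$ is $\sum_{r\notin I_{u_j}}\widehat{w_j}(t-r)\widehat{\sigma_j^2}(r-t')$. Since $\sigma_j$ is bounded, the squared Frobenius norm of this matrix is at most
$$C\sum_h\min(|h|,N)|\widehat{w_j}(h)|^2\le Ck^5N^{2\eta}.$$
Together with (14), this gives
$$\|B\Sigma-S\|_F^2\le Ck^5N^{2\eta}(TN^{-2/3}+M)=o(T).$$
On the other hand, (9) and (13) give
$$2\|S\|_F^2=2\sum_j\sum_h(N-|h|)_+|\widehat{s_j}(h)|^2=T\bar W+o(T).$$
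As $S$ is symmetric, it follows that $\operatorname{Var}(TG)=2\operatorname{tr}((B\Sigma)^2)\sim T\bar W$.

Finally, diagonalise $\Sigma^{1/2}B\Sigma^{1/2}$, with eigenvalues $\kappa_i$. Then $T(G-\mathbb EG)$ has the law of $\sum_i\kappa_i(Z_i^2-1)$, where
$$\max_i|\kappa_i|\le\|B\|\|\Sigma\|=o(\sqrt T),\qquad2\sum_i\kappa_i^2\sim T\bar W\ge cT.$$
Lyapunov's theorem gives $\sqrt{T/\bar W}\,G\Rightarrow\mathcal N(0,1)$. ∎

## 5. Proof of Theorem 2

By (3) and the Lipschitz property of $d_0$, it suffices to treat integer $uT$. We first verify the hypothesis of Lemma 1 with $r=N^{\eta-1/2}$ for all full windows.

Fix such a window and put
$$Y_t^0=\sum_l\psi_l(u)Z_{t-l},\qquad U_t=\alpha_t\sum_l\psi_l'(u)Z_{t-l}.$$
Let $V$ be the stationary process $Y^0$ passed through the filter with transfer function $1/\sigma$. It is standard Gaussian white noise, jointly stationary with $Z$. With $\Phi_N$ the Fejér kernel, the spectral representation gives
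$$\mathbb E\Big|\frac{\tilde Y^0(\lambda)}{\sigma(\lambda)}-\tilde V(\lambda)\Big|^2=\frac1{2\pi}\int_{-\pi}^\pi\Phi_N(\lambda-\nu)\Big(\frac{\sigma(\nu)}{\sigma(\lambda)}-1\Big)^2d\nu.\tag{17}$$

For $\lambda,\nu\in(0,\pi]$ we have $\Phi_N(\lambda\pm\nu)\le C/(N(\lambda-\nu)^2)$. Also, (A2) gives
$$|\sigma(\nu)/\sigma(\lambda)-1|\le C\big(|(\nu/\lambda)^{-d_0}-1|+|\nu-\lambda|\big).$$
The integral $\int_0^\infty(y^{-d}-1)^2(y-1)^{-2}dy$ is bounded for $0\le d\le D$. Substituting $\nu=\lambda y$ therefore bounds (17) by $C/(N|\lambda|)$. It is also at most $CN$, so its integral over $\lambda$ is $O(N^{-1}\log N)$.

By (4) and $N^2/T^2\le N^{-1/2}$, it follows that
$$\tilde Y/\sigma=\tilde V+\tilde U/\sigma+E,\qquad\mathbb E\|E\|_2^2\le CN^{-1}\log N,\qquad\mathbb E\|\tilde U\|_2^2\le CN^2/T^2.$$
Square this identity and put $w=1_{|\lambda|\le x}/\sigma$. Up to an error of mean absolute value $O(N^{\eta-1/2})$,
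$$\Delta(x)=\int(|\tilde V|^2-1)1_{|\lambda|\le x}+2Q,\qquad Q=N^{-1}V^\top\mathsf T(w)U.$$

The first term has mean zero and variance at most $2/N$. The Gaussian fourth-moment formula and Bessel's inequality give
$$\operatorname{Var}Q\le2N^{-2}\,\mathbb E|\mathsf T(w)U|^2\le C/N.$$
By joint stationarity and Bessel's inequality, $\mathbb E V_{t+h}U_t=\alpha_t\gamma_h$ with $\sum_h\gamma_h^2\le C$. Also $|\widehat w(h)|\le C/\langle h\rangle$, since $w$ has bounded variation. So (4) gives
$$|\mathbb EQ|\le\frac CT\sum_{|h|<N}|\gamma_h|\le\frac{C\sqrt N}T.\tag{18}$$

Lemma 1 now gives $\max\xi^0=O_p(N^{3\eta-1/2}\log T)$. By (6), (7) and Cauchy–Schwarz,
$$\max\xi=O_p(N^{3\eta-1/2}\log T+N^\eta m).$$
Here we used only $\tau=O(N^{-1/2})$.

By (A4), $k^{10}\log T\le N^{5\varepsilon/4}$ and $k^{10}N^\eta\le k^3N^\varepsilon$. Hence $k^{10}\max\xi=o_p(1)$. Lemma 2 and $k^{5/2}\log T\le N^{5\varepsilon/16}$ give the stated rate. Convergence of $\hat F_T$ follows by taking Riemann sums.

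Finally, suppose that no admissible $A_\theta$ vanishes in the disc. Then $\int\log p_\theta=0$, so rescaling the periodogram does not change $\hat\theta$. Normalise a truncated window by its actual length, which is at least $N/2$. The proof is unchanged except for (18), which we replace by the Cauchy–Schwarz bound $|\mathbb EQ|\le CN/T$. Thus Lemma 1 applies with $r=N^{\eta-1/2}+N/T$. Since $N/T\le N^{-1/4}$ and $5\varepsilon/4+2\eta<\frac14$, Lemma 2 still applies. ∎

## 6. The three corrections are necessary

This section is not used in the proofs above.

**The information bound.** We first check the bound on $\Gamma^{-1}$ that the examples require. Suppose that $c\le|A_\theta|\le C$ on the disc and $\sum_j|a_j|\le C$. For $v=(v_0,\dots,v_k)$ put $P=\sum_{j\ge1}v_jz^j$. Then
$$v^\top\Gamma v=\|v_0\log(1-z)+P/A_\theta\|_2^2\ge c\|v_0A_\theta\log(1-z)+P\|_2^2.$$
For $n\ge2k$, the $n$th coefficient of $A_\theta\log(1-z)$ is $-A_\theta(1)/n+O(k/n^2)$. Summing squares over $n\ge C'k$, with $C'$ large, gives $v_0^2\le Ck\,v^\top\Gamma v$. The triangle inequality gives the same bound for $\|P\|_2^2$. Hence $\|\Gamma^{-1}\|\le Ck$. In particular, that part of (A3) follows from the other hypotheses.

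**Common setup.** Take $\mu=0$ and $k=\lfloor\log\log N\rfloor$. Use the parameter set
$$[-k^{-6},\tfrac12-k^{-6}]\times[-r_k,r_k]^k,\qquad0<r_k\le k^{-6}.$$
In the first two examples $X_t=Z_t$ and $\sqrt T\sim N^{1-\varepsilon}k^{-7}$. Then
$$W_T=\Big(\sum_{j>k}j^{-2}\Big)^{-1}\sim k,\qquad s=W_T\sum_{j>k}\frac{\cos j\lambda}j .$$

These two examples satisfy the hypotheses of Theorem 4.5 of [9], provided its Assumption 4.1(iii) is read for perturbations of $\theta_0$ of size $O(N^{-c})$, the size of the estimation error. Our proofs do not use that assumption.

Some such reading is needed, since for arbitrary $o(1)$ perturbations the assumption excludes even white noise. It would require $2W_T^{-1}\int s^2|1-z|^{4\delta}\to1$ for $\delta=(\log k)^{-1/2}$. But $|s|\le C/|\lambda|$, and splitting at $|\lambda|=k^{-1/2}$ shows that the limit is $0$.

**Example 1: (S2) is needed.** Take $r_k=k^{-6}$, so that (S1) holds, and take $\hat\mu\equiv-N^{-1/2+\varepsilon/2}$. Then $m'=0$ and
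$$b_T=m^2\int\Phi_Ns=m^2W_T\sum_{k<j<N}\frac{1-j/N}j\sim m^2k\log N.$$
Thus $\sqrt{T/W_T}\,b_T\sim k^{-13/2}\log N\to\infty$. By Theorem 1, the standardised statistic tends to $+\infty$ in probability.

**Example 2: (S1) is needed.** Take $\hat\mu=0$, and let $r_k$ decrease so fast that $r_k\le T^{-2}$. The true parameter is still an interior point. By Lemma 2, all $\hat d(u_j)$ are interior with probability tending to one, so $\partial_dL(\hat\theta)=0$ on every block. The first coordinate of (10) gives
$$\hat F_T=-\frac6{\pi^2M}\sum_j\int(|\tilde Z_j|^2-1)\log|1-z|+o_p(T^{-1/2})=O_p(T^{-1/2}).$$
Since $W_T\to\infty$, the standardised statistic tends to $0$ in probability.

**Example 3: truncated windows.** Take $d_0=0$, $A_u=1+uz^2/4$, $\psi_{t,T,l}=\psi_l(t/T)$ and $\hat\mu=0$. Let $N\sim T^{0.79}$ be divisible by $4$, and enlarge the range of $a_2$ to $[-\frac13,\frac13]$.

The truncated window at $u=0$ is the full window of length $N/2$ centred at $N/(4T)$. Rescaling the periodogram does not change the estimator, so Theorem 2 gives
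$$\hat a_2(0)-a_2(0)=\frac N{16T}+O_p(N^{-5/12}).$$
Here $N/T\gg N^{-0.27}$. The error therefore exceeds the rate $k^{3/2}N^{-1/2+\varepsilon}$ printed in Theorem 4.3 of [9].

## References

1. L. Bai and W. Wu, *Detecting long-range dependence for time-varying linear models*, arXiv:2110.08089.
2. J.-M. Bardet, P. Doukhan and J. R. León, *Uniform limit theorems for the integrated periodogram of weakly dependent time series and their applications to Whittle's estimate*, J. Time Ser. Anal. 29 (2008); arXiv:math/0701739.
3. M. S. Bartlett, *An Introduction to Stochastic Processes*, Cambridge University Press, 1955.
4. S. Ben Hariz, D.-Q. Bui and Y. Esstafa, *Quantitative central limit theorem for an integrated periodogram via the fourth moment theorem*, arXiv:2604.00642.
5. R. J. Bhansali, L. Giraitis and P. S. Kokoszka, *Estimation of the memory parameter by fitting fractionally differenced autoregressive models*, J. Multivariate Anal. 97 (2006).
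6. R. Dahlhaus, *Fitting time series models to nonstationary processes*, Ann. Statist. 25 (1997).
7. R. Dahlhaus and W. Polonik, *Empirical spectral processes for locally stationary time series*, Bernoulli 15 (2009); arXiv:0902.1448.
8. M. A. Delgado, J. Hidalgo and C. Velasco, *Distribution free goodness-of-fit tests for linear processes*, Ann. Statist. 33 (2005); arXiv:math/0603043.
9. H. Dette, P. Preuß and K. Sen, *Detecting long-range dependence in non-stationary time series*, Electron. J. Statist. 11 (2017), 1600–1659; arXiv:1312.7452.
10. L. Giraitis and H. L. Koul, *On asymptotic distributions of weighted sums of periodograms*, Bernoulli 19 (2013), 2389–2413.
11. S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.
12. W. Palma and R. Olea, *An efficient estimator for locally stationary Gaussian long-memory processes*, Ann. Statist. 38 (2010); arXiv:1011.2607.
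13. P. Preuß and M. Vetter, *Discriminating between long-range dependence and non-stationarity*, Electron. J. Statist. 7 (2013).
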